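\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Usl}{U_q(\mathfrak{sl}_2)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\AW}{\overline{AW}}
\newcommand{\ph}{\overline{\phi}}
\newcommand{\half}{\tfrac12}
\newcommand{\thalf}{\tfrac32}
\newcommand{\str}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

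\begin{document}

\title[Extremal vectors and centralizers]{Extremal vectors of the Askey--Wilson algebra and centralizers of $\Usl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cramp\'e, Vinet and Zaimi conjectured that a certain quotient of the Askey--Wilson algebra is the centralizer of $\Usl$ in a tensor product of three irreducible representations. They treated several cases, two of them by computer. These cases are obtained here from one highest weight argument, carried out by hand. The argument proves the conjecture for arbitrary spins when $q$ avoids a finite set containing no positive real number. Some restriction on $q$ is necessary: for three spins $1$, the statement fails precisely when $q^2+q^{-2}=-\frac12$. The explicit isomorphisms with the Temperley--Lieb, one-boundary Temperley--Lieb and Birman--Murakami--Wenzl algebras are recovered.
\end{abstract}

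\maketitle

\section{Introduction}

The purpose of this paper is to give a short and uniform proof that the centralizer of $\Usl$ in a threefold tensor product is the quotient of the Askey--Wilson algebra proposed in \cite{CVZ}.

The Askey--Wilson algebra \cite{Zh} is realized by the intermediate Casimir elements of $\Usl^{\otimes3}$ \cite{GZ,H1}. Following the work \cite{CPV} on $\mathfrak{sl}_2$, Cramp\'e, Vinet and Zaimi attached to three spins $j_1,j_2,j_3$ a quotient $\AW(j_1,j_2,j_3)$ of this algebra. They showed that it maps onto the centralizer, and conjectured that the map is an isomorphism whenever $q$ is not a root of unity \cite[Conjecture 4.1]{CVZ}. Their main theorems assert this for the spins $(\half,\half,\half)$, $(1,1,1)$, $(\thalf,\thalf,\thalf)$ and $(j,\half,\half)$. Each case has its own reduction of words in the generators, and the second and third rely on computer algebra. For three equal spins and $q$ an indeterminate, a different presentation, which includes the braid relation, was later established in \cite{CPVZ} by means of a PBW basis and a calculus of paths. Generators for any number of factors, and relations in special cases, are given in \cite{FP}. We know of no earlier proof of the conjecture for general spins.

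We prove the conjecture for all spins and all but finitely many $q$ (Theorem \ref{thm:main}). No value of $q$ has to be removed for $(\half,\half,\half)$, $(\thalf,\thalf,\thalf)$ and $(j,\half,\half)$. For $(1,1,1)$, the four solutions of $q^2+q^{-2}=-\half$ must be removed, although they are not roots of unity. Theorems 7.1 and 7.2 of \cite{CVZ} are false at these four values, and we prove them at all the others.

The idea is the following. Fix the value of the total Casimir element, let $R$ be the resulting algebra, and let $d$ be the multiplicity of the corresponding spin. Let $e\in R$ be the spectral idempotent for the top eigenvalue of the generator $A$. It behaves like a highest weight vector, so that $Re$ is spanned by the elements $B^ie$, where $B$ is a second generator. Once the spectra of $A$ and $B$ in the irreducible representations are known, one gets $\dim Re\le d$ and $R=ReR$. Hence $R$ embeds in $\End(Re)$ and $\dim R\le d^2$. No basis of $R$ and no representation matrices are needed.

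Several tools are borrowed, and we reprove them in the form required. The ladder operators of Lemma \ref{lem:ladder} are of the kind used in \cite{HP} for $U'_q(\mathfrak{so}_3)$. Takenov \cite{Tak} extended them to the skein algebra of the four-punctured sphere at roots of unity, where the quartic \eqref{eq:quartic} also occurs. Lemma \ref{lem:cyclic} expresses the triangular structure of the Verma modules of Huang \cite{H2}, who also decomposed threefold tensor products under the Askey--Wilson algebra \cite{H1}. The splitting according to the total Casimir element is the strategy suggested in \cite{CVZ}. Neither Huang's classification nor the propositions proved in \cite{CVZ} are used.

The paper is organized as follows. Section \ref{sec:cent} recalls the centralizer and the Askey--Wilson algebra. Section \ref{sec:desc} defines the quotient and states the main theorem. The spectra of the generators in irreducible representations are found in Section \ref{sec:rep}, and the theorem is deduced in Section \ref{sec:proof}. Sections \ref{sec:TL}, \ref{sec:BMW} and \ref{sec:32} apply it to the spins $(j,\half,\half)$, $(1,1,1)$ and $(j,\thalf,\thalf)$. Section \ref{sec:conc} lists some remaining questions.

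\section{Centralizer of $\Usl$ and Askey--Wilson algebra}\label{sec:cent}

This section collects the standard facts needed to formulate the problem. The number $q\in\CC^\times$ is never a root of unity. We write
\[
\delta=q-q^{-1},\qquad [n]=\frac{q^n-q^{-n}}{\delta},\qquad x_n=q^n+q^{-n},\qquad \chi_j=x_{2j+1}.
\]
For integers $m$ and $n$, one has $x_m=x_n$ only if $m=\pm n$.

\subsection{Tensor products and centralizer}
The conventions for $\Usl$ are those of \cite{CVZ}. For $j\in\frac12\mathbb{Z}_{\ge0}$, the irreducible representation $M_j$ has dimension $2j+1$, and the Casimir element acts on it by $\chi_j$. Set
\begin{align*}
\cJ(j_a,j_b)&=\{|j_a-j_b|,\ |j_a-j_b|+1,\ \dots,\ j_a+j_b\},\\
\cJ(j_a,j_b,j_c)&=\textstyle\bigcup_{j\in\cJ(j_a,j_b)}\cJ(j,j_c),\\
\cS^k(j_a,j_b,j_c)&=\cJ(j_a,j_b)\cap\cJ(j_c,k),\\
\cM(j_a,j_b,j_c)&=\{\chi_\ell-\chi_j\ |\ j\in\cJ(j_a,j_b),\ \ell\in\cJ(j,j_c)\}.
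\end{align*}
Fix three spins $j_1,j_2,j_3$. By the Clebsch--Gordan rule, the tensor product and the centralizer of $\Usl$ in it are
\begin{equation}\label{eq:dec}
M_{j_1}\otimes M_{j_2}\otimes M_{j_3}=\bigoplus_{k}M_k\otimes V_k,\qquad \cC_{j_1,j_2,j_3}=\bigoplus_k\End(V_k),
\end{equation}
where $k$ runs over $\cJ(j_1,j_2,j_3)$. The dimension $d_k$ of $V_k$ is the cardinality of $\cS^k$, for any order of the three spins. Let $C_{12}$, $C_{23}$ and $C_{123}$ be the Casimir operators of the indicated factors. On $V_k$, the operator $C_{123}$ is the scalar $\chi_k$. The operators $C_{12}$ and $C_{23}$ have the simple eigenvalues $\chi_j$, with $j$ in $\cS^k(j_1,j_2,j_3)$ and $\cS^k(j_2,j_3,j_1)$ respectively.

\subsection{Connection with the Askey--Wilson algebra}\label{ssec:AW}
\begin{definition}
The algebra $AW(3)$ has generators $A,B,D$ and central generators $\alpha_1,\alpha_2,\alpha_3,K$. With $[X,Y]_q=qXY-q^{-1}YX$, its relations are
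\begin{equation}\label{eq:AW}
[A,B]_q=\delta(\fc-x_1D),\qquad [B,D]_q=\delta(\fa-x_1A),\qquad [D,A]_q=\delta(\fb-x_1B),
\end{equation}
where $\fa=\alpha_1\alpha_2+\alpha_3K$, $\fb=\alpha_2\alpha_3+\alpha_1K$ and $\fc=\alpha_1\alpha_3+\alpha_2K$.
\end{definition}
We also define $D'$ by $[B,A]_q=\delta(\fc-x_1D')$, and we put
\begin{align}
\Omega&=q\fa A+q^{-1}\fb B+q\fc D-q^2A^2-q^{-2}B^2-q^2D^2-qABD,\label{eq:Om}\\
\omega&=\alpha_1^2+\alpha_2^2+\alpha_3^2+K^2+\alpha_1\alpha_2\alpha_3K.\nonumber
\end{align}
The assignment $A\mapsto C_{12}$, $B\mapsto C_{23}$, $K\mapsto C_{123}$, $\alpha_i\mapsto\chi_{j_i}$ defines a homomorphism $\phi:AW(3)\to\cC_{j_1,j_2,j_3}$, and $\phi(\Omega)=\phi(\omega)-x_1^2$ \cite{GZ,H1,CFGPRV}. The images of $D$ and $D'$ are $R$-matrix conjugates of the Casimir operator of the factors $1$ and $3$ \cite{CGVZ}. On $V_k$ they therefore have the simple eigenvalues $\chi_j$ with $j\in\cS^k(j_1,j_3,j_2)$.

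\section{Algebraic description of the centralizer}\label{sec:desc}

\begin{definition}[\cite{CVZ}]
The algebra $\AW(j_1,j_2,j_3)$ is the quotient of $AW(3)$ by
\begin{equation}\label{eq:q0}
\alpha_i=\chi_{j_i},\qquad \Omega=\omega-x_1^2,\qquad \prod_{k\in\cJ(j_1,j_2,j_3)}(K-\chi_k)=0,
\end{equation}
and by
\begin{gather}
\prod_{j\in\cJ(j_a,j_b)}(Y-\chi_j)=0,\label{eq:q1}\\
\prod_{m\in\cM(j_a,j_b,j_c)}(K-Y-m)=0,\label{eq:q2}
\end{gather}
for $(Y;a,b,c)=(A;1,2,3)$, $(B;2,3,1)$, $(D;3,1,2)$ and $(D';3,1,2)$.
\end{definition}

By Section \ref{sec:cent}, $\phi$ induces a homomorphism $\ph:\AW(j_1,j_2,j_3)\to\cC_{j_1,j_2,j_3}$. It can fail to be injective only if accidental coincidences occur among the differences $\chi_\ell-\chi_j$. The relevant ones are the following.

\begin{definition}\label{def:exc}
List the three spins as $j_a,j_b\le j_c$. We call $q$ \emph{exceptional} if there is a $k\in\cJ(j_1,j_2,j_3)$ with $k<j_a+j_b-j_c$ such that
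\begin{equation}\label{eq:exc}
\begin{gathered}
\chi_k-\chi_{j_a+j_b}\in\cM(j_a,j_b,j_c),\\
\chi_k-\chi_{j_c-j_b}\in\cM(j_b,j_c,j_a),\qquad
\chi_k-\chi_{j_c-j_a}\in\cM(j_c,j_a,j_b).
\end{gathered}
\end{equation}
\end{definition}
This condition is symmetric in $j_a$ and $j_b$. Since $j_a+j_b-j_c-k$ is an integer, the inequality on $k$ means $0\le k\le j_a+j_b-j_c-1$.

\begin{thm}\label{thm:main}
Let $j_1,j_2,j_3$ be any three spins. The map $\ph$ is surjective, and it is an isomorphism if $q$ is not exceptional. The exceptional values form a finite set of algebraic numbers, none of which is real and positive.
\end{thm}

\section{Irreducible representations of the quotient}\label{sec:rep}

In this section $k\in\cJ(j_1,j_2,j_3)$ is fixed. Let $\cA_k$ be the quotient of $AW(3)$ by $\alpha_i=\chi_{j_i}$, $K=\chi_k$, $\Omega=\omega-x_1^2$ and the relations \eqref{eq:q1} for $A$, $B$ and $D$. These three elements are diagonalizable in every $\cA_k$-module. The relations \eqref{eq:q2} are not imposed for now.

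\subsection{Symmetry and notations}
Put $n_i=2j_i+1$ for $i=1,2,3$, $n_4=2k+1$ and $\alpha_4=K$, so that $\alpha_i=x_{n_i}$ for all four indices. From \eqref{eq:AW},
\[
q(ABD-BDA)=[A,B]_qD-B[D,A]_q=\delta\big(\fc D-\fb B+x_1(B^2-D^2)\big).
\]
This turns \eqref{eq:Om} into another of the known forms of $\Omega$ \cite{Ter}:
\begin{equation}\label{eq:Om2}
\Omega=q\fa A+q\fb B+q^{-1}\fc D-q^2A^2-q^2B^2-q^{-2}D^2-qBDA.
\end{equation}
The relations of $\cA_k$ are therefore invariant under the \emph{rotation}
\[
(A,B,D;n_1,n_2,n_3)\longmapsto(B,D,A;n_2,n_3,n_1).
\]
Definitions and statements given for $A$ are transported to $B$ and $D$ by rotation.

For integers $0\le r<s$ of the same parity, define the \emph{string}
\[
\str rs=\{x_{r+1},x_{r+3},\dots,x_{s-1}\}.
\]
Relation \eqref{eq:q1} says that the eigenvalues of $A$ lie in $\str{|n_1-n_2|}{n_1+n_2}$. In particular, $x_0$ is not an eigenvalue. We call
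\[
|n_1-n_2|,\qquad |n_3-n_4|,\qquad n_1+n_2,\qquad n_3+n_4
\]
the \emph{walls} of $A$. They have the same parity, and both differences are smaller than both sums because $\cS^k(j_1,j_2,j_3)$ is not empty. The walls cut $\str{|n_1-n_2|}{n_1+n_2}$ into at most three strings:
\begin{itemize}
\item the \emph{low} string $\str{|n_1-n_2|}{|n_3-n_4|}$, present if $|n_1-n_2|<|n_3-n_4|$;
\item the \emph{regular} string $\{\chi_j\ |\ j\in\cS^k(j_1,j_2,j_3)\}$, which runs from the larger difference to the smaller sum and has $d_k$ elements;
\item the \emph{high} string $\str{n_3+n_4}{n_1+n_2}$, present if $n_3+n_4<n_1+n_2$.
\end{itemize}

\subsection{Extremal vectors}
Let $W$ be an $\cA_k$-module, and let $W_n=W_{-n}$ be the kernel of $A-x_n$. For $m\in\mathbb{Z}$ and $\mu\in\CC$, consider
\[
X=qB+q^{m-1}D+\mu,\qquad X'=qB+q^{-m-1}D-\mu-\fb,
\]
together with the condition
\begin{equation}\label{eq:bal}
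(q^m-q^{-m})\mu=\fc-q^m\fb.
\end{equation}
For $m\ne0$, exactly one $\mu$ satisfies \eqref{eq:bal}.

\begin{lem}\label{lem:ladder}
Let $v\in W_{m-1}$.
\begin{enumerate}
\item[(i)] One has $(A-x_{m+1})Xv=\delta\big(\fc-q^m\fb-(q^m-q^{-m})\mu\big)v$.
\item[(ii)] If \eqref{eq:bal} holds, then $X'Xv=-fv$, where $f=x_m^2-\fa x_m+\omega-4+\mu(\mu+\fb)$.
\item[(iii)] If \eqref{eq:bal} holds and $m\neq0$, then $f=0$ if and only if $|m|$ is a wall of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Relations \eqref{eq:AW} give
\[
qABv=q^{-1}x_{m-1}Bv+\delta(\fc-x_1D)v,\qquad ADv=q^2x_{m-1}Dv-q\delta(\fb-x_1B)v.
\]
Hence $(A-x_{m+1})(qB+q^{m-1}D)v=\delta(\fc-q^m\fb)v$. It remains to use $x_{m+1}-x_{m-1}=\delta(q^m-q^{-m})$.

(ii) Expand $X'X$, eliminate $DB$ with \eqref{eq:AW}, and simplify the coefficient of $D$ with \eqref{eq:bal}:
\[
X'X=q^2B^2+q^{-2}D^2+qx_{m-1}BD-q\fb B-q^{-1}\fc D-q^{1-m}\delta(\fa-x_1A)-\mu(\mu+\fb).
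\]
On $v$, the first five terms act as $-\Omega+q\fa A-q^2A^2$, by \eqref{eq:Om2}. Thus
\[
X'Xv=\big(-\Omega+\fa x_m-x_{m-1}x_{m+1}-\mu(\mu+\fb)\big)v.
\]
This equals $-fv$, since $\Omega=\omega-x_1^2$ and $x_{m-1}x_{m+1}=x_m^2+x_1^2-4$.

(iii) Put $t=x_m$, so that $t^2\ne4$. Condition \eqref{eq:bal} gives $(t^2-4)\mu(\mu+\fb)=\fb^2+\fc^2-\fb\fc t$. Moreover,
\[
\fb\fc=\alpha_1\alpha_2(\alpha_3^2+\alpha_4^2)+\alpha_3\alpha_4(\alpha_1^2+\alpha_2^2),\qquad
\fb^2+\fc^2=(\alpha_1^2+\alpha_2^2)(\alpha_3^2+\alpha_4^2)+4\alpha_1\alpha_2\alpha_3\alpha_4.
\]
Comparing coefficients of $t$, we find
\begin{equation}\label{eq:quartic}
(t^2-4)f=(t^2-\alpha_1\alpha_2t+\alpha_1^2+\alpha_2^2-4)(t^2-\alpha_3\alpha_4t+\alpha_3^2+\alpha_4^2-4).
\end{equation}
The roots of the two factors are $x_{n_1\pm n_2}$ and $x_{n_3\pm n_4}$.
\end{proof}

A nonzero $v\in W_{m-1}$ is called \emph{extremal of level $m$}, with constant $\mu$, if $Xv=0$. Lemma \ref{lem:ladder} has two consequences.
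\begin{enumerate}
\item[(E1)] For an extremal vector, \eqref{eq:bal} holds and $f=0$. If its level $m$ is not zero, then $|m|$ is a wall.
\item[(E2)] If $m\neq0$ and $W_{m+1}=0$, every nonzero vector of $W_{m-1}$ is extremal of level $m$.
\end{enumerate}
Note that (E2) rests only on part (i), hence only on the relations \eqref{eq:AW}.

\begin{lem}\label{lem:cyclic}
If $v$ is extremal of level $m$, then $\cA_kv=\CC[B]v=\CC[D]v$. If $N$ is the dimension of this space, the eigenvalues of $A$ on it, with multiplicities, are $x_{m-1},x_{m-3},\dots,x_{m+1-2N}$.
\end{lem}
\begin{proof}
Let $L_i$ be the span of $v,Bv,\dots,B^iv$, with $L_{-1}=0$. We claim that, for $w=B^iv$ and $z=q^{m-1-2i}$,
\[
Aw\in(z+z^{-1})w+L_{i-1},\qquad Dw\in-qz^{-1}Bw+L_i.
\]
For $i=0$ this is the definition of an extremal vector. The step from $i$ to $i+1$ follows from \eqref{eq:AW}:
\begin{align*}
ABw&=q^{-2}BAw+q^{-1}\delta(\fc-x_1D)w\ \in\ (q^{-2}z+q^2z^{-1})Bw+L_i,\\
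DBw&=q^2BDw-q\delta(\fa-x_1A)w\ \in\ -q^3z^{-1}B^2w+L_{i+1}.
\end{align*}
So $\CC[B]v$ is a submodule, and $A$ is triangular on it with the stated diagonal. The formula for $Dw$ also shows that $v,Dv,\dots,D^iv$ span $L_i$.
\end{proof}

\subsection{Spectra of the generators}

\begin{prop}\label{pr:one}
An irreducible $\cA_k$-module is finite-dimensional. On it, each of $A,B,D$ has simple spectrum, equal to its low, regular or high string.
\end{prop}
\begin{proof}
Let $W$ be irreducible, and let $s$ be the largest integer with $W_{s-1}\ne0$. By (E2), there is an extremal vector $v$ of level $s>0$. Then $W=\CC[B]v$ has finite dimension $N$. Being diagonalizable with a cyclic vector, $B$ has simple spectrum. By rotation, so do $A$ and $D$.

Any extremal vector, of level $m$ say, generates $W$. The numbers $x_{m-1},\dots,x_{m+1-2N}$ are thus distinct and different from $x_0$, which forces their indices to have the same sign. So the spectrum of $A$ is $\str{m-2N}{m}$ if $m>0$, and $\str{-m}{2N-m}$ if $m\le0$. We conclude that the spectrum is $\str rs$ with $r=s-2N\geq0$, and that \emph{every extremal vector has level $s$ or $-r$}.

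By (E1), $s$ is a wall. If $r>0$, then (E2) gives an extremal vector of level $-r$, so $r$ is a wall. If $r=0$, then $x_1$ is an eigenvalue, so $n_1=n_2$ and $r$ is again a wall.

Suppose that a wall $m$ satisfies $r<m<s$. Take $0\ne v\in W_{m-1}$ and $\mu$ as in \eqref{eq:bal}. By Lemma \ref{lem:ladder}, $Xv\in W_{-m-1}$ and $X'Xv=0$. Either $v$ is extremal of level $m$, or $Xv$ is extremal of level $-m$, and both are impossible. Hence $r$ and $s$ are consecutive walls.
\end{proof}

The three spectra are not independent. To relate them, we pair the extremal vectors of $A$ with left eigenvectors of $B$ and $D$.

\begin{prop}\label{pr:two}
On an irreducible $\cA_k$-module, one of the following holds.
\begin{enumerate}
\item[(a)] The spectra of $A$, $B$ and $D$ are all regular.
\item[(b)] After a suitable rotation, $n_1,n_2\le n_3$ and $n_3+n_4<n_1+n_2$, and the spectra of $A$, $B$, $D$ are respectively
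\[
\str{n_3+n_4}{n_1+n_2},\qquad \str{n_3-n_2}{n_1-n_4},\qquad \str{n_3-n_1}{n_2-n_4}.
\]
None of them is regular.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that (a) fails on $W$. After a rotation, the spectrum $\str rs$ of $A$ is low or high. We can then choose $\nu_i=\pm n_i$ with $\{\nu_1+\nu_2,\nu_3+\nu_4\}=\{s,-r\}$. In the high case, $\nu=(n_1,n_2,-n_3,-n_4)$. In the low case, $\nu_1\nu_2<0$, $\nu_3\nu_4<0$ and $\nu_1+\nu_2=-r$. Put $y_i=q^{\nu_i}$, $u=y_1y_2$ and $u'=y_3y_4$. Since $s\ne-r$, we have $u\ne u'$.

\emph{Step 1.} There are extremal vectors $v$ and $v'$, of levels $\nu_1+\nu_2$ and $\nu_3+\nu_4$, with constants
\[
\mu=-\alpha_3y_2-\alpha_4y_1,\qquad \mu'=-\alpha_1y_4-\alpha_2y_3.
\]
For a nonzero level, this follows from (E2), because these constants solve \eqref{eq:bal}. The level $0$ occurs only for $v$, in the low case with $n_1=n_2$. Then $\fb=\fc$, so $qB+q^{-1}D$ preserves the line $W_1$ by Lemma \ref{lem:ladder}(i). This gives an extremal vector of level $0$. By (E1), its constant $\mu$ satisfies
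\[
0=\mu^2+\fb\mu+\omega-2\fa=(\mu+\alpha_3y_2+\alpha_4y_1)(\mu+\alpha_3y_1+\alpha_4y_2).
\]
Exchanging $\nu_1$ and $\nu_2=-\nu_1$ if necessary, $\mu$ has the announced value.

\emph{Step 2.} Let $p_B$ and $p_D$ be the upper walls of the spectra of $B$ and $D$. We show that
\begin{equation}\label{eq:tops}
p_B\in\{\nu_2+\nu_3,\ \nu_1+\nu_4\},\qquad p_D\in\{\nu_1+\nu_3,\ \nu_2+\nu_4\}.
\end{equation}
Put $p=p_D$ and $w=q^p$, and let $g\ne0$ be a linear form on $W$ with $gD=x_{p-1}g$. The transposes $(D^t,B^t,A^t)$ satisfy \eqref{eq:AW} with $\fa$ and $\fc$ exchanged. By (E2), there is thus a scalar $\lambda$ such that $g(qB+q^{-1}wA+\lambda)=0$. Evaluate this on $v$, and apply $g$ to $(qB+q^{-1}uD+\mu)v=0$. We have $g(v)\ne0$, since $W=\CC[D]v$. Eliminating $g(Bv)$, and doing the same with $v'$, we get
\[
\lambda=\mu+\frac uw-\frac wu=\mu'+\frac{u'}w-\frac w{u'}.
\]
Now $\mu'-\mu=(u-u')\big(\frac1{y_1y_3}+\frac1{y_2y_4}\big)$. After division by $u-u'$, the last equality becomes $(w-y_1y_3)(w-y_2y_4)=0$.

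Next put $p=p_B$ and $w=q^p$, and take $g\neq0$ with $gB=x_{p-1}g$. The transposes $(B^t,A^t,D^t)$ satisfy \eqref{eq:AW} with $\fa$ and $\fb$ exchanged, so $g(qA+q^{-1}wD+\lambda)=0$ for some $\lambda$. Eliminating $g(Dv)$ and $g(Dv')$ gives
\[
\frac\lambda w=\frac\mu u+\frac wu-\frac uw=\frac{\mu'}{u'}+\frac w{u'}-\frac{u'}w.
\]
Since $\frac\mu u-\frac{\mu'}{u'}=(u-u')\big(\frac1{y_2y_3}+\frac1{y_1y_4}\big)$, we obtain $(w-y_2y_3)(w-y_1y_4)=0$. This proves \eqref{eq:tops}.

\emph{Step 3.} In the low case, one of the two sets in \eqref{eq:tops} has the form $\{\Sigma,-\Sigma'\}$, where $\Sigma$ is the sum of two of the $n_i$ and $\Sigma'$ is the sum of the other two. The corresponding upper wall is positive, so it is $\Sigma$. Moreover $\Sigma-\Sigma'=s-r>0$. Hence $B$ or $D$ has high spectrum, and a rotation brings us to the high case.

In the high case, $2\dim W=n_1+n_2-n_3-n_4$ and $p_B\in\{n_2-n_3,\,n_1-n_4\}$. As $p_B>|n_2-n_3|$, we get $p_B=n_1-n_4$. The lower wall of the spectrum of $B$ is then $p_B-2\dim W=n_3-n_2$, which must be nonnegative. The same reasoning applies to $D$.
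\end{proof}

For three equal spins, the spectra in (b) are among the solutions found by computer in \cite[Section 5]{CVZ}.

\section{Proof of the isomorphism}\label{sec:proof}

The element $K$ is central and is annihilated by a polynomial with simple roots. Therefore $\AW(j_1,j_2,j_3)=\bigoplus_kR_k$, where $R_k$ is the quotient by $K=\chi_k$. Each $R_k$ is a quotient of $\cA_k$, and $\ph$ is the direct sum of the representations $R_k\to\End(V_k)$.

\subsection{Surjectivity}\label{ssec:surj}
The spectrum of $A$ on $V_k$ is the regular string. By Proposition \ref{pr:one}, an irreducible submodule of $V_k$ has this whole string as its spectrum, so it has dimension $d_k$. Thus $V_k$ is irreducible, and $R_k\to\End(V_k)$ is onto by Burnside's theorem. Hence $\ph$ is surjective.

We record a consequence for later use. On $V_k$, the element $D$ is a polynomial in $A$ and $B$, so $V_k$ is irreducible under $A$ and $B$ alone. If the sets $\cS^k(j_1,j_2,j_3)$ are pairwise distinct, these representations are pairwise inequivalent. In that case $C_{12}$ and $C_{23}$ generate $\cC_{j_1,j_2,j_3}$, by the density theorem.

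\subsection{Kernel}

\begin{prop}\label{pr:dim}
Let $R$ be a nonzero quotient of $\cA_k$ such that $A$ and $B$ have regular spectrum on every irreducible $R$-module. Then $\dim R\le d_k^2$.
\end{prop}
\begin{proof}
A spectral idempotent of $A$ or $B$ for an eigenvalue outside the regular string annihilates every irreducible module. It lies in the Jacobson radical, so it is zero. In particular, $B$ satisfies a polynomial equation of degree $d_k$.

Let $\str rs$ be the regular string of $A$, and let $e\in R$ be the spectral idempotent of $A$ for $x_{s-1}$. It acts nontrivially on every irreducible module. So $e\neq0$ and $R/ReR$ has no irreducible module, which means that $R=ReR$.

In the left module $W=R$, we have $e\in W_{s-1}$ and $W_{s+1}=0$. By (E2) and Lemma \ref{lem:cyclic}, $Re=\CC[B]e$, and this space has dimension at most $d_k$. If $h\in R$ annihilates $Re$, then $hR=hReR=0$, so $h=0$. Thus $R$ embeds in $\End(Re)$.
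\end{proof}

Suppose that some $R_k$ has an irreducible module of type (b) in Proposition \ref{pr:two}. Rotations permute the relations \eqref{eq:q2} for $A,B,D$, so we may use the labelling of (b). Then $j_1,j_2\le j_3$ and $k<j_1+j_2-j_3$. The elements $A$, $B$, $D$ have the eigenvalues $\chi_{j_1+j_2}$, $\chi_{j_3-j_2}$, $\chi_{j_3-j_1}$ respectively. Relations \eqref{eq:q2} now give \eqref{eq:exc}, so $q$ is exceptional.

If $q$ is not exceptional, Proposition \ref{pr:dim} therefore applies to every $R_k$. The surjections $R_k\to\End(V_k)$ are then bijective, and $\ph$ is an isomorphism.

\subsection{Exceptional values}
Put $T=j_a+j_b$. The first condition in \eqref{eq:exc} requires one of the finitely many equations
\begin{equation}\label{eq:coin}
\chi_T-\chi_k=\chi_j-\chi_\ell,\qquad j\in\cJ(j_a,j_b),\quad \ell\in\cJ(j,j_c).
\end{equation}
Here $j\le T$ and $j-\ell\le j_c<T-k$. For $q>0$ and $q\ne1$, the function $t\mapsto\chi_t$ is strictly increasing and convex on $t\geq0$, so the left side of \eqref{eq:coin} is strictly larger than the right side. Each of these equations is thus a nontrivial Laurent polynomial equation in $q$ with integer coefficients, and has no positive solution other than $1$. This completes the proof of Theorem \ref{thm:main}. \qed

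\begin{rem}\label{rem:fix}
The presentation can be repaired so as to hold for exceptional $q$ too. Add the relations saying that, whenever $j\notin\cS^k(j_1,j_2,j_3)$, the spectral idempotent of $A$ for $\chi_j$ times that of $K$ for $\chi_k$ is zero. They hold in the centralizer and exclude case (b). By Proposition \ref{pr:dim}, the resulting algebra is $\cC_{j_1,j_2,j_3}$ for every $q$ that is not a root of unity.
\end{rem}

\section{Quotient $\AW(j,\half,\half)$ and Temperley--Lieb algebras}\label{sec:TL}

\begin{thm}
For the spins $(j,\half,\half)$ with $j\ge\half$, the map $\ph$ is an isomorphism for every $q$ that is not a root of unity.
\end{thm}
\begin{proof}
Here $j_a+j_b-j_c-1=-j<0$, so no $q$ is exceptional.
\end{proof}

\begin{definition}
For an integer $n\geq2$, the one-boundary Temperley--Lieb algebra $1bTL_2(q,n)$ has generators $\sigma_0,\sigma_1$ and relations
\[
\sigma_0^2=\frac{[n]}{[n-1]}\,\sigma_0,\qquad \sigma_1^2=[2]\sigma_1,\qquad \sigma_1\sigma_0\sigma_1=\sigma_1.
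\]
The Temperley--Lieb algebra $TL_3(q)$ is the quotient of $1bTL_2(q,2)$ by $\sigma_0\sigma_1\sigma_0=\sigma_0$.
\end{definition}

As in \cite{CVZ}, we write $\tilde A=(A-\chi_0)/\delta^2$, and similarly $\tilde B$ and $\tilde\chi_j$.

\begin{thm}
The assignment $\tilde A\mapsto\tilde\chi_{j+1/2}-[2j]\sigma_0$, $\tilde B\mapsto[2]-\sigma_1$ defines an isomorphism from $\AW(j,\half,\half)$ to $TL_3(q)$ if $j=\half$, and to $1bTL_2(q,2j+1)$ if $j\ge1$.
\end{thm}
\begin{proof}
We identify the quotient with the centralizer. Put $n=2j+1$ and define
\[
\sigma_0=\frac{x_{n+1}-A}{\delta^2[n-1]},\qquad \sigma_1=\frac{x_3-B}{\delta^2}.
\]
The quadratic relations follow from \eqref{eq:q1} and $x_{l+1}-x_{l-1}=\delta^2[l]$. The element $\sigma_1$ vanishes on $V_k$ for $k\ne j$. On the plane $V_j$, both $\sigma_0$ and $\sigma_1$ have rank one, and
\[
\fc=2x_2x_n,\qquad \tr A=\tr D=x_1x_n,\qquad \tr B=x_1+x_3.
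\]
The trace of the first relation in \eqref{eq:AW} gives $\tr AB=2\fc-x_1\tr D=(3x_2-2)x_n$. Therefore
\[
\tr\big((x_{n+1}-A)(x_3-B)\big)=\delta^2(x_1x_{n+1}-x_2x_n)=\delta^4[n-1].
\]
So $\tr\sigma_0\sigma_1=1$ on $V_j$, and $\sigma_1\sigma_0\sigma_1=\sigma_1$. For $j=\half$, the element $\sigma_0$ also vanishes outside $V_j$, and $\sigma_0\sigma_1\sigma_0=\sigma_0$.

We obtain a homomorphism from $TL_3(q)$ or $1bTL_2(q,n)$ to the centralizer. It is onto by Subsection \ref{ssec:surj}, since the sets $\cS^k$ are distinct. The words $1,\sigma_0,\sigma_1,\sigma_0\sigma_1,\sigma_1\sigma_0,\sigma_0\sigma_1\sigma_0$ span $1bTL_2(q,n)$, and the first five span $TL_3(q)$. The centralizer has dimension $1+4+1=6$ for $j\ge1$ and $4+1=5$ for $j=\half$, so the homomorphism is bijective.
\end{proof}

\section{Quotient $\AW(1,1,1)$ and Birman--Murakami--Wenzl algebra}\label{sec:BMW}

\begin{thm}\label{thm:111}
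For the spins $(1,1,1)$, the map $\ph$ is an isomorphism if and only if $q^2+q^{-2}\ne-\half$.
\end{thm}
\begin{proof}
Put $y=q^2+q^{-2}$. Then $y\ne\pm2$, $\chi_1=(y-1)\chi_0$ and $\chi_2=(y^2-y-1)\chi_0$.

If $q$ is exceptional, then $k=0$, and \eqref{eq:coin} reads $\chi_2-\chi_0=\chi_j-\chi_\ell$ with $j\le2$ and $\ell\in\cJ(j,1)$. This forces $j\ne\ell$. It also shows that $j=2$ is equivalent to $\ell=0$, and this pair is not allowed. Only $(j,\ell)=(0,1)$ and $(1,2)$ remain. They give $y^2=4$ and $(y-2)(2y+1)=0$ respectively. Hence $y=-\half$.

Conversely, let $y=-\half$. As $y$ is not an algebraic integer, $q$ is not a root of unity. We claim that
\[
A=\chi_2,\qquad B=D=D'=K=\chi_0,\qquad \alpha_i=\chi_1
\]
is a one-dimensional representation of $\AW(1,1,1)$. Each relation in \eqref{eq:AW} reduces to the identity $\chi_0^2+\chi_0\chi_2=\chi_1^2+\chi_0\chi_1$. For scalars satisfying \eqref{eq:AW}, one has $\Omega=A^2+B^2+D^2+\chi_0ABD$. The relation on $\Omega$ thus reads
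\[
\chi_2^2+2\chi_0^2+\chi_0^3\chi_2=3\chi_1^2+\chi_0\chi_1^3,
\]
and both sides equal $\chi_0^2(y-1)(y^3-1)$, because $\chi_0^2=y+2$. The rest of \eqref{eq:q0} and the relations \eqref{eq:q1} are clear. Finally, $K-B=K-D=K-D'=0$ and $K-A=\chi_2-\chi_1$ belong to $\cM(1,1,1)$, so \eqref{eq:q2} holds. This representation does not factor through the centralizer, where $K=\chi_0$ forces $A=\chi_1$. Hence $\ph$ is not injective.
\end{proof}

\begin{definition}
The algebra $BMW_3(q^2,q^4)$ has invertible generators $s_1,s_2$. With $e_i=1-(s_i-s_i^{-1})/(q^2-q^{-2})$, its relations are
\[
s_1s_2s_1=s_2s_1s_2,\qquad e_is_i=s_ie_i=q^{-4}e_i,\qquad e_is_l^{\pm1}e_i=q^{\pm4}e_i\quad(l\ne i).
\]
\end{definition}

We use two classical facts. This algebra has dimension $15$ \cite{BW,MW}. It maps to $\cC_{1,1,1}$ by $s_1\mapsto\check R\otimes1$ and $s_2\mapsto1\otimes\check R$, where $\check R$ is the braiding of $M_1\otimes M_1$, with eigenvalues $q^{-4},-q^{-2},q^2$ on $M_0,M_1,M_2$ \cite{We,LZ}.

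\begin{thm}
If $q^2+q^{-2}\ne-\half$, there is an isomorphism $\AW(1,1,1)\to BMW_3(q^2,q^4)$ given by
\[
\tilde A\mapsto[2](s_1-q^{-2}e_1)+q^{-1}[2]^2,\qquad \tilde B\mapsto[2](s_2-q^{-2}e_2)+q^{-1}[2]^2.
\]
\end{thm}
\begin{proof}
On $M_0,M_1,M_2$, the element $e_i$ has eigenvalues $[3],0,0$. The displayed expressions thus have eigenvalues $0,[2],[2][3]$, which are $\tilde\chi_0,\tilde\chi_1,\tilde\chi_2$. Their images in $\cC_{1,1,1}$ are therefore $\ph(\tilde A)$ and $\ph(\tilde B)$. The sets $\cS^k$ are $\{1\}$, $\{0,1,2\}$, $\{1,2\}$ and $\{2\}$. By Subsection \ref{ssec:surj}, the map $BMW_3(q^2,q^4)\to\cC_{1,1,1}$ is onto. It is bijective since $1+9+4+1=15$, and we conclude with Theorem \ref{thm:111}.
\end{proof}

When $q^2+q^{-2}=-\half$, the dimension of $\AW(1,1,1)$ exceeds $15$, so no such isomorphism exists.

\section{Quotient $\AW(j,\thalf,\thalf)$}\label{sec:32}

The case of three spins $\thalf$ is part of a family that takes no more work.

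\begin{thm}
For the spins $(j,\thalf,\thalf)$, the map $\ph$ is an isomorphism for every $q$ that is not a root of unity.
\end{thm}
\begin{proof}
Suppose that $q$ is exceptional, and take $j_b=\thalf$. Since $j_a+j_b-j_c=\min(j,3-j)$ must be at least $1$, we have $j\in\{1,\thalf,2\}$. In each case $\{k,\,j_c-j_a\}=\{0,\half\}$. The last condition in \eqref{eq:exc} gives $\pm(\chi_{1/2}-\chi_0)=\chi_\ell-\chi_i$ for some spin $i$ and some $\ell\in\cJ(i,\thalf)$. Squaring both sides yields
\[
(x_3-2)(x_1-2)=(x_{2\ell+2i+2}-2)(x_{2\ell-2i}-2).
\]
As $|2\ell-2i|$ is $1$ or $3$, one nonzero factor cancels, and $2\ell+2i+2$ must be $3$ or $1$. This contradicts $\ell+i\ge\thalf$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conc}

Two lemmas on extremal vectors determine the spectra of the generators, and with them both the image and the kernel of the map to the centralizer. This establishes Conjecture 4.1 of \cite{CVZ} for all spins and all non-exceptional $q$, in particular for $q$ positive or transcendental. The cases studied in \cite{CVZ} are settled for every $q$ that is not a root of unity, and Remark \ref{rem:fix} gives a presentation valid for all such $q$ and all spins.

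Definition \ref{def:exc} retains only one eigenvalue of each generator in case (b), and we do not claim that the conjecture fails at every exceptional value. It would be interesting to know whether it ever fails for spins other than $(1,1,1)$. We have also not addressed Conjecture 4.2 of \cite{CVZ}, whose presentation omits the relation on $\Omega$. On the other hand, the relations on $D'$ were never needed to prove injectivity, so they can be dropped when $q$ is not exceptional. Finally, one may expect a similar argument to apply to the Racah algebra and the conjecture of \cite{CPV}.

\end{document}
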